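# Exact density expansions for the Nagel–Schreckenberg traffic model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine both ends of the fundamental diagram of the Nagel–Schreckenberg model for every $v_{max}\ge2$ and every braking probability $0<p<1$. The flux is obtained exactly through fourth order in the density of cars and through third order in the density of holes. No factorization of the stationary state is assumed, and the error estimates are proved uniformly in the system size. It follows that the car-oriented mean-field theory for $v_{max}=2$ is exact to second order at both ends and fails at third order.

---

The stationary state of the Nagel–Schreckenberg automaton [1] with braking probability $0<p<1$ is known only for $v_{max}=1$ [2,3]. With $q=1-p$, the flux at density $c$ is then

$$f_1=\tfrac12\Big(1-\sqrt{1-4qc(1-c)}\Big).\tag{1}$$

For higher velocities the theory rests on approximations. These include the cluster method [3], the car-oriented mean-field theory (COMF) of Schadschneider and Schreckenberg [4], and the elimination of Garden of Eden states [5]; see [6] for a comparison. Later work treats two or three cars explicitly [7,8], and the two-car picture of Balouchi and Browne [7] anticipates heuristically the leading interaction term found below. A recent refinement of COMF includes the velocity of the car ahead [9]. The accuracy of these schemes is judged by simulation. To our knowledge, no published work proves a coefficient of the flux beyond the linear one for $v_{max}\ge2$ at fixed $p$.

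Here we keep the car-oriented variables but do not approximate their distribution. Instead we construct an observable whose mean increment is almost independent of the configuration. Bounding stationary averages by such test functions is a standard idea [10]. Our function is modelled on the determinantal Bethe eigenfunctions of exclusion processes [11–13]. Its derivatives are ballot sums of the type studied in [14,15].

We first fix the model. Put $V=v_{max}\ge2$. On a ring of $L$ cells, car $k$ has position $x_k$, velocity $v_k$ and gap $d_k=x_{k+1}-x_k-1$. The parallel update is

$$v_k\to\max\{\min(v_k+1,V,d_k)-1+\eta_k,\,0\},\qquad x_k\to x_k+v_k,\tag{2}$$

where the independent variables $\eta_k$ equal 1 with probability $q$ and 0 otherwise.

We shall prove that in every stationary state with at least five cars, as $c\to0$,

$$\boxed{\begin{aligned}f={}&(V-p)c-pq\,c^2-pq\Big(V+\frac1q\Big)c^3\\&-pq\Big[\Big(V+\frac1q\Big)^2+pq+\frac{3p}{q}+\frac{p^2}{q^2}\Big]c^4+o(c^4)+O(c/L).\end{aligned}}\tag{3}$$

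With at least five holes, as $h=1-c\to0$,

$$\boxed{f=qh-pq\,h^2-2pq^2h^3+o(h^3)+O(h/L).}\tag{4}$$

The errors are uniform in $L$ and in the stationary state. Hence both expansions hold for the upper and the lower limit of $f$ as $L\to\infty$. Equation (4) says that the flux agrees with (1) through third order for every $V$.

Below, constants $C$ never depend on the system size, the density or the configuration.

### <u>Cars and holes</u>

The two limits can be treated together. The *particles* are the cars for $c\to0$ and the holes for $c\to1$. From now on $N\ge5$ is their number, $\rho=N/L$ their density and $\bar v$ their mean speed, so that $f=\rho\bar v$. The symbols $x_k$ and $d_k$ refer to particles, with $x_{k+N}=x_k+L$. Choosing particle 1 at random makes the process of gaps and velocities stationary.

A car is *fast* if $v_k\ge V-1$ and *slow* otherwise. It is *blocked* if $d_k<\min(v_k+1,V)$. After one update we have $d_k\ge v_{k+1}$, and we consider only such configurations. A blocked car behind a fast car is then itself fast and has $d_k=V-1$. We call this a *contact*.

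Holes are ordered in their direction of motion, which is opposite to the traffic. A hole advances by one cell when a car passes it. If $d_k\ge1$, let $\eta_k$ be the variable of the car about to pass hole $k$. If $d_k=0$, which we call a *contact*, let $\eta_k$ be an independent copy. The velocity of a car cannot exceed the number of holes directly behind it, and this gives three rules.

* (H1) If $d_k\ge2$, or if $d_k=1$ and $d_{k-1}\ge1$, hole $k$ advances by $\eta_k$.
* (H2) If $d_k=0$ and $d_{k+1}\ge2$, hole $k$ stays.
* (H3) If $d_{k+1}\ge1$, $d_k=1$, $d_{k-1}=0$ and $\eta_k=0$, hole $k-1$ stays.

A time is *exceptional* for a car if it is slow or blocked, and for a hole if its gap is at most 1. At all other times the step of a particle is a fixed constant plus $\eta_k$. Given $R$, a *triple at $k$* means $d_k,d_{k-1}\le R$ for cars, and $d_k=1$, $d_{k-1}=0$ for holes.

### <u>Collisions of two and three particles</u>

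Suppose that $d_{k+1}$ is initially so large that particle $k+1$, the *head*, is unobstructed during the time considered. Let $\mathcal N_\tau(\mathcal E)$ be the expected number of times $t<\tau$ at which an event $\mathcal E$ occurs. We claim that for large $\tau$, uniformly in the initial configuration,

$$\mathcal N_\tau(d_k\le R)\le C\sqrt\tau,\qquad \mathcal N_\tau(\text{contact at }k)\ge\sqrt\tau/C,\qquad \mathcal N_\tau(\text{triple at }k)=o(\sqrt\tau).\tag{5}$$

The second bound assumes $d_k\le R$ initially.

An unblocked car becomes fast in bounded mean time, and within $V$ steps with probability at least $q^V$. We may therefore take the head to be fast. For the upper bounds, the Markov property lets us start at the first occurrence of the event. Write $D=d_k$ and $D'=d_{k-1}$. Estimates involving $D'$ refer to a start from a triple.

Let $\Lambda$ be the length of the longest time interval in $[0,\tau]$ during which particle $k$ or particle $k-1$ draws $\eta=1$ fewer than $V$ times. Then $E\Lambda=O(\log\tau)$. At an exceptional time the gap of the particle concerned is at most $C(1+\Lambda)$. Between exceptional times of $k$, the gap $D$ is a centred random walk. The same holds for $D+D'$ between exceptional times of $k-1$. Doob's inequality gives $E\max D\le C\sqrt\tau$, and then $E\max D'\le C\sqrt\tau$.

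It follows that each of the two particles has $O(\sqrt\tau)$ exceptional times in expectation:

* For cars, $D$ and $S=D+D'+1$ are submartingales. Their drifts are at least 1 at the exceptional times of $k$ and of $k-1$, respectively.
* For holes, $\max(D,1)$ and $S=\max\{2,D+\max(D',1)\}$ are submartingales. By (H1)–(H3), a gap $D\le1$ reaches 2 within three steps if $\eta_{k+1}=1$ and $\eta_k=0$ throughout. If $D\ge2$, a gap $D'\le1$ does so if $\eta_{k+1}=\eta_k=1$ and $\eta_{k-1}=0$. Thus the expected drift during the three steps after an exceptional time is bounded below.

From $D\le R$, a bounded run with $\eta_{k+1}=0$ and $\eta_k=1$ produces a contact, which is exceptional. This proves the first bound in (5).

For the second bound, $D(\tau)\ge0$ differs from a centred random walk by at most a constant times the number of exceptional times of $k$. That number therefore has mean at least $\sqrt\tau/C$. Its mean is also at most $C(1+\mathcal N_\tau(\text{contact}))$. Indeed, every slow period of car $k$ after the initial one begins with a contact and has bounded mean length. For holes, $D=1$ is followed by $D=0$ with probability at least $pq$.

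For the third bound, take $0<\theta<\frac12$ and

$$F=S^{1-\theta}+K\theta D^2S^{-1-\theta}.$$

Let $\mu_t\ge0$ be the drift of $S$. By Taylor's formula, the drift of the first term is at least $\frac12S^{-\theta}\mu_t-C\theta S^{-1-\theta}$. At non-exceptional times the increments of $D$ and $S$ are centred, with variances $2pq$ and covariance $pq$. The drift of $D^2S^{-1-\theta}$ is then

$$2pq\,S^{-1-\theta}\Big[1-(1+\theta)\frac DS+\frac{(1+\theta)(2+\theta)}2\frac{D^2}{S^2}\Big]+O(S^{-2-\theta}),$$

and the bracket is at least $\frac12$. The increments of $D^2S^{-1-\theta}$ are bounded at all times. We can thus choose $K$ and $R_0$, independent of $\theta$, so that $F$ has drift at least

$$\tfrac12S^{-\theta}\mu_t-C\theta\,\mathbf 1\{t\text{ is exceptional or }D\le R_0\}.$$

Summing over time and using $0\le F\le CS^{1-\theta}$ gives

$$E\sum_{t<\tau}S^{-\theta}\mu_t\le C\big(\tau^{(1-\theta)/2}+\theta\sqrt\tau\big).$$

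Each triple contributes, within a bounded number of steps, an expected amount bounded below to this sum. For cars, $2R+1$ steps with $\eta_{k+1}=0$ and $\eta_{k-1}=1$ force an exceptional time of $k-1$. For holes, $S$ leaves its minimal value 2 within two steps with positive probability. Since $\theta$ is arbitrary, (5) follows.

### <u>A test function for the ring</u>

Fix $a\ge1$ and $\alpha,\beta\ge0$, and put

$$H=L-aN,\qquad s=w+\alpha w^2+\beta w^3,\qquad z=e^{-s},\qquad z^{-G}=\sum_{n\ge0}P_n(G)w^n.$$

For $G\ge0$ the $P_n(G)$ are nonnegative, and $nP_n(G)\ge GP_{n-1}(G)$. We take $\rho$ so small that $0<N/H\le2\rho$.

For power series $e$ and $g$ in $w$, let $M(e)g=[e(0)g-g(0)e]/w$. Define

$$\Phi[e_1,\dots,e_N]=\frac1Z\sum_{j=0}^{N-1}[w^j]\,z^{-H}M(e_N)\cdots M(e_1)w^j,\qquad Z=\frac{NP_N(H)}H,\tag{6}$$

where $[w^j]$ extracts a coefficient. This function is multilinear in the *rows* $e_k$ and involves finitely many of their coefficients.

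If some $e_k(0)=0$, the operator in (6) has the form $g\mapsto\ell(g)g_0$, with $\ell(w^j)=0$ for $j\ge N$. The sum is then its trace $\ell(g_0)$. Since $M(we)g=-g(0)e$ and $M(e)e=0$, we obtain

$$\Phi=0\quad\text{if }e_k=w\,e_{k+1}\text{ for some }k,\qquad e_{N+1}:=z^He_1.\tag{7}$$

Now take real numbers $Y_k$ with $Y_{k+N}=Y_k+H$, and put $G_k=Y_{k+1}-Y_k$. An $N$-periodic sequence $\mathbf n$ of nonnegative integers with $r(\mathbf n)=N-\sum_{j=1}^Nn_j\ge1$ receives the weight

$$\mathrm{wt}(\mathbf n)=Z^{-1}\prod_{j=1}^NP_{n_j}(G_j).$$

It defines a walk whose step from $j$ to $j+1$ is $n_j-1$. Call $k$ a *record* if the walk is strictly lower at $k$ than at all earlier indices. The walk descends by at most 1 per step and by $r$ per period, so there are exactly $r$ records per period. This is the cycle lemma [16].

For integers $i_k\ge0$ with nonempty support $A$, one has

$$\Phi[w^{i_1}z^{Y_1},\dots,w^{i_N}z^{Y_N}]=(-1)^{|A|}\sum_{\mathbf n}\mathrm{wt}(\mathbf n).\tag{8}$$

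The sum runs over those $\mathbf n$ for which every $k\in A$ is a record and the walk descends by $i_k$ from $k$ to the next element $k'$ of $A$.

To see this, use $M(z^Y)=z^YM(1)z^{-Y}$ and $M(w^iz^Y)g=-g(0)w^{i-1}z^Y$. The trace splits into one factor for each arc from $k$ to $k'$, namely

$$-[w^0]\,z^{-G_{k'-1}}M(1)\cdots M(1)z^{-G_k}w^{i_k-1}.$$

The operator $M(1)$ lowers degrees by one and kills constants. This factor therefore counts the walks that first descend by $i_k$ at $k'$, as required.

Let $W_k^r$ be the total weight of the sequences with $r$ records, one of which is $k$. By (8), it equals $-\Phi$ with a factor $w^r$ in row $k$ only. The cycle lemma gives

$$\sum_kW_k^r=rP_{N-r}(H)/Z\le r(2\rho)^{r-1},\tag{9}$$

independently of $Y$.

The series $z^Y$ span all truncated power series. By multilinearity, $\sum_k\Phi[\dots,w^re_k,\dots]=-rP_{N-r}(H)/Z$ for any rows with $e_k(0)=1$. Let $\lambda$ be a series with constant term 1. Integrating $\frac d{dt}\Phi[\lambda^te_1,\dots,\lambda^te_N]$ from 0 to 1 yields

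$$\Phi[\lambda e_1,\dots,\lambda e_N]-\Phi[e_1,\dots,e_N]=\Big\langle-\frac{d\log\lambda}{ds}\Big\rangle=:U,\qquad \langle g\rangle=\frac1Z[w^{N-1}]\,g\,s'z^{-H}.\tag{10}$$

Here $\langle1\rangle=1$ and $0\le\langle w^j\rangle\le(2\rho)^j$.

We shall use $\lambda=z^{V-1}(p+qz)$ for cars and $\lambda=p+qz$ for holes. With $u=V-p$ and $u=q$, respectively,

$$-\frac{d\log\lambda}{ds}=u-pq\Big[s+\frac{q-p}2s^2+\frac{1-6pq}6s^3\Big]+O(s^4).$$

Applying $[w^{N-1}]g'=N[w^N]g$ to $g=s^jz^{-H}$ gives

$$j\langle s^{j-1}\rangle+H\langle s^j\rangle=N\big\langle s^{j-1}\big[1-\alpha s+(3\alpha^2-2\beta)s^2+O(s^3)\big]\big\rangle.$$

Put $\nu_j=1-j/N$ and $\hat\rho=\rho/[1-(a-\alpha)\rho]$. The cases $j=1,2,3$ lead to

$$U=u-pq\,\nu_1\hat\rho\Big\{1+\nu_2\frac{q-p}2\hat\rho+\nu_2\Big[3\alpha^2-2\beta+\nu_3\frac{1-6pq}6\Big]\hat\rho^2\Big\}+O(\rho^4).\tag{11}$$

We also need bounds that are uniform in $N$. Assume all $G_k\ge0$, and let

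$$[A]_B=\sum_{\mathbf n:\ \text{all }k\in A\text{ are records}}B^{r(\mathbf n)}\,\mathrm{wt}(\mathbf n).$$

Suppose that $|[w^i]z^{-Y_k}e_k|\le B_0^i$ for all $i$ and $k$, and that $e_k(0)=0$ for $k\in A\neq\emptyset$. Expand the rows and use (8). Since $r$ records have $2^r$ subsets,

$$|\Phi[e_1,\dots,e_N]|\le[A]_{2B_0}.\tag{12}$$

If $j$ is a record, replacing $n_j$ by 0 preserves all records, makes $j+1$ a record and increases $r$ by $n_j$. Summing over $n_j$ gives

$$[A]_B\le e^{G_js(1/B)}\,[A\cup\{j+1\}]_B\qquad(j\in A).\tag{13}$$

Finally, for a constant $B\ge8B_0$, set

$$X_k^j=\sum_{r\ge j}B^rW_k^r,\qquad\gamma=2s(1/B).$$

For small $\rho$, equations (9) and (13) imply

$$\sum_kX_k^j\le C\rho^{j-1}\qquad(j\le5),\tag{14}$$

$$X_k^1\le e^{\gamma(G_k+\dots+G_{k+l-1})}X_j^{l+1}\qquad(k\le j\le k+l,\ l\le4).\tag{15}$$

Each short gap in front of $k$ thus gains one power of the density.

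By (8), $\partial W_k^r/\partial Y_l\ge0$ for $l\ne k$. Moreover $\partial W_k^r/\partial Y_k=-(W_k^{r+1}+\alpha W_k^{r+2}+\beta W_k^{r+3})$, and the $N$ derivatives sum to zero. Hence $\sum_l|\partial X_k^j/\partial Y_l|\le\gamma X_k^{j+1}\le\gamma X_k^j$. If $Y'$ also has nonnegative gaps and $\max_l|Y'_l-Y_l|\le R$, integration along the segment gives

$$X_k^j(Y')\le e^{\gamma R}X_k^j(Y),\qquad|X_k^j(Y')-X_k^j(Y)|\le e^{\gamma R}X_k^{j+1}(Y).\tag{16}$$

### <u>The stationary state</u>

To a configuration of particles we assign

$$y_k=x_k-ak,\qquad Y_k=\min_{j\ge k}y_j,\qquad\hat y_k=\min(y_k,Y_k+4a+V).$$

Then $0\le G_k\le d_k$, and each $Y_k$ increases by an amount in $[0,V]$ per step. The rows are $e_k=z^{\hat y_k}$ for holes and $e_k=z^{\hat y_k}\sigma_{v_k}$ for cars, where

$$\sigma_V=\sigma_{V-1}=1,\qquad\sigma_v=\frac{qz^{v+1}\sigma_{v+1}}{\lambda-pz^v}\quad(v\le V-2).$$

Let $e'_k$ be the row after one update. Let $\tilde e_k$ be the row obtained by an unobstructed step from $\hat y_k$ with the same $\eta_k$. Given the configuration, the $\tilde e_k$ are independent, and the choice of $\sigma_v$ gives $E\tilde e_k=\lambda e_k$.

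Put $\Delta_k=e_k'-\tilde e_k$. Let $\Phi_A$ denote $\Phi$ with rows $\Delta_k$ on $A$ and $\tilde e_k$ elsewhere. By (10) with $\lambda=z^t$, a translation by $t$ increases $\Phi$ by $t$. Its stationary mean increment is therefore $\bar v$, and multilinearity gives the exact identity

$$\bar v=U+\sum_{A\ne\emptyset}E\,\Phi_A.\tag{17}$$

After division by $z^{Y_k}$, all rows used below are analytic and uniformly bounded on a fixed disc. Thus (12) applies with a fixed $B_0$. In particular, $|\Phi_{\{k\}}|\le X_k^1$.

Call $k$ *deep* if $y_k-Y_k\ge4a$. Since $y_j\ge y_k-a(j-k)$ for $j\ge k$, this forces $G_k=\dots=G_{k+3}=0$. Call $k$ *active* if it is deep, a blocked car, or a hole with $d_k\le1$. Only active particles can have $\Delta_k\ne0$, and they satisfy $G_k\le V$.

For $|A|\ge2$, apply (12) and sum over the at most $2^r$ choices of $A$. This gives the bound $\sum[\{j,k\}]_{4B_0}$, summed over active pairs. If $j$ and $k$ are not neighbours, (13) produces four distinct records, and the sum over $j$ costs a factor $r\le2^r$. Hence

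$$\sum_{|A|\ge2}|\Phi_A|\le C\sum_{k\text{ active}}X_k^4+\sum_{k,\,k+1\text{ active}}X_k^1.\tag{18}$$

If $k$ is active and $k$ or $k+1$ is deep, then $X_k^1\le CX_k^5$ by (15). All such terms together are $O(\rho^4)$, so they may be omitted or inserted freely.

Set $m=2$ for holes and $m=3$ for cars, and define

$$I_j(R)=E\sum_k\mathbf 1\{d_k\le R\}X_k^j,\qquad Q=E\sum_k\mathbf 1\{\text{contact at }k\}X_k^m.$$

We first show that for every fixed $R$,

$$I_{m+1}(R)=o(\rho^m).\tag{19}$$

Let $J_l(R)=E\sum_k\mathbf 1\{d_k,\dots,d_{k+l-1}\le R\}X_k^{m+1}$. By (14) and (15), $J_{m+1}(R)=O(\rho^{m+1})$.

For $l\le m$, average $J_l$ over $\tau$ steps. By (16), the weights can be replaced by their initial values at a cost $O(\rho^{m+1})$. If initially $d_{k+l}\ge3V\tau$, apply the first bound in (5) with head $k+l$. Otherwise $l+1$ consecutive gaps are initially short. Thus

$$J_l(R)\le C_R\,\rho^m/\sqrt\tau+J_{l+1}(R+3V\tau)+C_\tau\rho^{m+1}.$$

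Downward induction on $l$, letting first $\rho\to0$ and then $\tau\to\infty$, proves (19).

Next we show that for every $R$ and $\kappa>0$ there is an $R'$ such that

$$E\sum_k\mathbf 1\{\text{triple at }k,\ d_{k+1}\ge R'\}X_k^m\le\kappa Q+o(\rho^m),\tag{20}$$

$$E\sum_k\mathbf 1\{d_k\le R,\ d_{k+1}\ge R'\}X_k^m\le C_RQ+o(\rho^m).\tag{21}$$

Take $R'=4V\tau$ and average over $\tau$ steps. Only indices with initial gaps $d_k\le R+V\tau$ and $d_{k+1}\ge3V\tau$ contribute. For these, (16) and (19) allow us to move the weight between any two times in $[0,2\tau]$ at a total cost $o(\rho^m)$.

Fix the weight at time 0. Applying (5) from the first triple onwards gives $\mathcal N_\tau(\text{triple})\le\frac\kappa2\mathcal N_{2\tau}(\text{contact})$ for large $\tau$. Moving the weight to the times of the contacts and using stationarity yields (20). The same argument with the first bound in (5) yields (21).

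### <u>Flux for $c\to1$</u>

For holes, the terms (18) and the single terms with $d_k,d_{k+1}\le1$ are bounded by $CI_3(1)=o(h^2)$, by (15) and (19).

If $d_k=1$, rule (H1) shows that $\Delta_k$ vanishes unless there is a triple at $k$. Such a term is at most $CX_k^2$, and at most $C_{R'}X_k^3$ if $d_{k+1}<R'$. By (19) and (20), these terms contribute at most $\kappa Q+o(h^2)$, with $\kappa$ arbitrarily small.

There remain the contacts with $d_{k+1}\ge2$. Here hole $k$ stays, and averaging over $\eta_k$ gives

$$E\Delta_k=(1-\lambda)z^{y_k}=q\,\omega\,\lambda e_{k+1},\qquad\omega=\frac{(1-z)z^{a-1}}{p+qz}=s+\big(q+\tfrac12-a\big)s^2+O(s^3).$$

The other rows average independently to $\lambda e_j$.

Choose $a=3$, $\beta=0$ and $\alpha=a-q-\frac12+\varepsilon$, with $0<|\varepsilon|<1$. Then $\omega=w+\varepsilon w^2+O(w^3)$. The term $w$ contributes nothing, by (7). By (8), the rest gives $-q\varepsilon W_k^2+O(X_k^3)$. Since $B^2W_k^2=X_k^2-X_k^3$, equation (17) becomes

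$$\big|\bar v-U+q\varepsilon B^{-2}Q\big|\le\kappa Q+o(h^2).$$

We do not need to know $Q$, only that $Q\ge0$. Taking $\kappa<q|\varepsilon|B^{-2}$ gives

$$\bar v\le U+o(h^2)\quad(\varepsilon>0),\qquad\bar v\ge U-o(h^2)\quad(\varepsilon<0).$$

By (11), $U$ differs from its value at $\varepsilon=0$ by $O(\varepsilon h^2)+O(h^3)$. Letting $h\to0$ and then $\varepsilon\to0$, we find

$$\bar v=q-pq\,\nu_1\hat\rho\Big(1+\nu_2\frac{q-p}2\hat\rho\Big)+o(h^2),\qquad\hat\rho=\frac h{1-(q+\frac12)h}.$$

Multiplication by $h$ proves (4).

### <u>Flux for $c\to0$</u>

A car in contact makes the same step as an unblocked car with velocity $V-2$. Therefore

$$E\Delta_k=\lambda(\sigma_{V-2}-1)z^{y_k}=q^{-1}\omega\,\lambda e_{k+1},$$

where now

$$\omega=\frac{q(1-z)(p+qz)}{qz^2+pz-p}\,z^{a-V}=s\exp\big[(a_*-a)s+bs^2+O(s^3)\big],$$

$$a_*=V+\frac12+p+\frac pq,\qquad b=\frac1{24}+\frac12\Big(pq+\frac{3p}q+\frac{p^2}{q^2}\Big).\tag{22}$$

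Choose $\alpha=a-a_*$ and $\beta=\frac32\alpha^2-b+\varepsilon$, with $a$ so large that both are positive for $|\varepsilon|<1$. Inverting $s(w)$ gives $w=s\exp[-\alpha s+(\frac32\alpha^2-\beta)s^2+O(s^3)]$, so that $\omega=w+\varepsilon w^3+O(w^4)$. By (7), (8) and (19), the contacts contribute

$$-\frac{\varepsilon}{qB^3}\,Q+o(c^3)\tag{23}$$

to (17). We show that all other terms together are at most $\kappa Q+o(c^3)$ in absolute value, for any $\kappa>0$.

For every fixed $R$,

$$T(R):=E\sum_k\mathbf 1\{d_k,d_{k+1}\le R\}X_k^1\le\kappa Q+o(c^3).\tag{24}$$

Indeed, if $d_{k+2}\ge R'$ we use $X_k^1\le e^{2\gamma R}X_{k+1}^3$ and (20). Otherwise we use $X_k^1\le CX_k^4$ and (19). Equations (19) and (24) dispose of (18). Combining (21) with (24) also gives

$$I_3(V)\le CQ+o(c^3).\tag{25}$$

The only remaining terms come from a blocked car $k$ behind a slow car $k+1$. Suppose that car $k+1$ was last blocked $n\ge1$ steps ago. Then $d_{k+1}\le V(n+1)$, so the terms with $n\le n_0$ are bounded by $T(V(n_0+1))$.

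For larger $n$, equations (15) and (16) bound $X_k^1$ by $e^{2\gamma V(n+1)}$ times the value of $X_{k+1}^3$ at the time of that blocking. To be still slow, car $k+1$ must have drawn $\eta=1$ fewer than $V$ times in its $n-1$ unblocked steps. This event is independent of the earlier configuration and has probability at most $C\vartheta^n$, where $\vartheta=(1+p)/2$.

We fix $B$ from the outset so large that $e^{2\gamma V}\le\vartheta^{-1/2}$. The terms with $n>n_0$ then sum to at most $C\vartheta^{n_0/2}I_3(V)$. Choosing $n_0$ large and using (24) and (25) gives the required bound.

The sign argument used for holes now applies to (23). The parameter $\varepsilon$ changes (11) by $O(\varepsilon c^3)+O(c^4)$, and hence

$$\bar v=V-p-pq\,\nu_1\hat\rho\Big\{1+\nu_2\frac{q-p}2\hat\rho+\nu_2\Big[2b+\nu_3\frac{1-6pq}6\Big]\hat\rho^2\Big\}+o(c^3),\qquad\hat\rho=\frac c{1-a_*c}.\tag{26}$$

This formula includes the finite-size corrections. Replacing the $\nu_j$ by 1 changes $f=c\bar v$ by $O(c/L)$. Inserting (22) and using $a_*+\frac12(q-p)=V+1/q$ proves (3).

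### <u>Comparison with COMF for $v_{max}=2$</u>

The COMF equations of [4] describe one car behind a leader that makes independent steps $0,1,2$ with probabilities $g_0,g_1,g_2$. These probabilities must reproduce the car's own step distribution, and its gap satisfies $Ed=1/c-1$. The stationary gap distribution decays geometrically, so we may use its second moment.

For $c\to0$, put $\delta=2-p-\bar v$. The car is slow or blocked with probability at most $\delta$, since each such step loses at least one cell. A fast car with $d=2$ becomes blocked with probability at least $pq$. Thus $P(d\le2)=O(\delta)$ and $P(d=0)\le g_0P(d\le2)=O(\delta^2)$.

Up to $O(\delta^2)$, the car is then slow with probability $g_0=p\delta$ and blocked with probability $q\delta$. The leader's step has variance $pq+\delta$.

For $d\ge1$, the variable $\tilde d=d+q^{-1}\mathbf 1\{\text{slow}\}$ has drift $-\delta+q^{-1}\mathbf 1\{\text{blocked}\}$. The car contributes a variance $pq(1+1/q)^2$ to its increment when slow or blocked, and $pq$ otherwise. Stationarity of $E\tilde d^2$ gives

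$$2\delta E\tilde d=2pq+\delta\big[2+q^{-1}+1+pq(2q^{-1}+q^{-2})\big]+O(\delta^2).$$

Hence $1/c=pq/\delta+2+1/q+p+O(\delta)$. Comparison with (3) for $L\to\infty$ yields

$$f_{\rm COMF}-f=-p^2q\,c^3+O(c^4).\tag{27}$$

For $h\to0$, let $\pi_n=P(d=n)$ and $\chi=P(\text{fast},\,d\ge2)$, so that $g_2=q\chi$. Balancing the transitions across the level $n$ gives $qg_0\pi_n\le\bar v\pi_{n-1}+g_2\pi_{n-2}$. We also have $\chi\le P(d\ge3)+\bar v\pi_2+g_2\pi_1$. These inequalities imply $\chi=O(\bar v^3)$ and $\pi_n\le(C\bar v)^n$.

To leading order the balance equations read

$$q\pi_1=\bar v,\qquad q\pi_2=p\bar v\pi_1,\qquad q\pi_3=p\bar v\pi_2,\qquad\chi=q(\bar v\pi_2+\pi_3)=p\bar v^3/q^2.$$

Stationarity of $Ed^2$ gives

$$(q-\bar v)Ed=\bar v(1-\bar v)-2p\chi+O(\bar v^4).$$

Without the last two terms this is the equation solved by (1). Since $\bar v=qh+O(h^2)$ for the cars, comparison with (4) yields

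$$f_{\rm COMF}-f=2p^2q\,h^3+o(h^3).\tag{28}$$

COMF is thus exact to second order at both ends of the fundamental diagram. For every $0<p<1$ it underestimates the flux at sufficiently low density and overestimates it at sufficiently high density.

All coefficients in (3) and (4) come from the two-particle function $\omega$. The argument reaches one order further for cars because a car is never influenced by its follower, whereas a hole can be. We make no claim about the convergence of the series or about densities near the flux maximum, where the approximations [3–6] remain necessary.
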